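\documentclass{amsart}
\title{Maximal subgroups and modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Der}{\mathfrak{D}}
\newcommand{\torus}{\mathfrak{t}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $G$, $H$ be finite $p$-groups with isomorphic group algebras over a field of characteristic $p$. We show that there is an isomorphism between the Frattini quotients of $G$ and $H$ under which corresponding cosets contain equally many conjugacy classes and corresponding maximal subgroups have the same class number. We also give a sufficient condition for corresponding subgroups to have isomorphic group algebras.
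\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k$ be a field of characteristic $p$ and let $G$ be a finite $p$-group. We write $G'$, $\Phi(G)$, $Z_2(G)$ for the commutator subgroup, the Frattini subgroup and the second centre of $G$, and we put $[x,y]=xyx^{-1}y^{-1}$. The number of conjugacy classes of a finite group $M$ is called its class number and is denoted by $\kappa(M)$.

The modular isomorphism problem asks whether the algebra $kG$ determines $G$. Deskins \cite{deskins} proved that it does if $G$ is abelian, and further classes of groups are listed in the survey \cite{margolis}. For odd $p$ the problem is open, and Tuzzolo \cite{tuzzolo} has recently solved it for groups of exponent $p$ and class less than $p$. For $p=2$ the answer is negative, by the following theorem of Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o \cite{gmr}.

\begin{theorem}[Garc\'{\i}a-Lucas--Margolis--del R\'{\i}o]\label{Theorem:gmr}
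Let $n>m>2$. For $\epsilon=\pm1$, let $G_\epsilon$ be the group generated by $x$, $y$, $z$ with relations
\[
z=y^{-1}x^{-1}yx,\quad x^{2^n}=y^{2^m}=z^4=1,\quad x^{-1}zx=z^{-1},\quad y^{-1}zy=z^{\epsilon}.
\]
Then $G_{1}$ and $G_{-1}$ are non-isomorphic groups of order $2^{n+m+2}$, and their group algebras over any field of characteristic $2$ are isomorphic.
\end{theorem}

These two groups are told apart by a maximal subgroup. The centralizer of $z$ is
\[
M_1=\langle x^2,y,z\rangle\subset G_1,\qquad M_{-1}=\langle x^2,xy,z\rangle\subset G_{-1}.
\]
Both subgroups are abelian of index $2$, but their exponents are $2^{n-1}$ and $2^n$. Each is the only abelian maximal subgroup of its group, because a $p$-group with two abelian maximal subgroups has a commutator subgroup of order at most $p$.

Next, we recall what $kG$ is known to determine for an arbitrary finite $p$-group. Lists are given in \cite{margolis} and \cite{margolisMoede}. They consist mostly of characteristic sections, such as $G/G'$ and $Z(G)$, and of numbers attached to the whole group. Among the latter are the sums
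\[
\sum_{g}\dim H_n(C_G(g),\mathbb{F}_p),
\]
where $g$ runs over representatives of the conjugacy classes. These are the dimensions of the Hochschild homology groups of $kG$. The sum is $\kappa(G)$ for $n=0$, and it is Roggenkamp's parameter for $n=1$. Much less is known about subgroups. Garc\'{\i}a-Lucas, del R\'{\i}o and Stanojkovski \cite{grs} obtained invariants of $C_G(G')$ when $p$ is odd and $G'$ is cyclic. In view of Theorem~\ref{Theorem:gmr}, one is led to the following question.

\begin{question}\label{Question}
Does $kG$ determine the class numbers of the maximal subgroups of $G$? In particular, does it determine how many of them are abelian?
\end{question}

We answer Question~\ref{Question} for every prime, every field and every finite $p$-group. Each conjugacy class of $G$ lies in one coset of $\Phi(G)$. For $v\in G/\Phi(G)$, we put
\[
h_n(G,v)=\sum_{g}\dim H_n(C_G(g),\mathbb{F}_p),
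\]
where $g$ now runs over representatives of the classes contained in $v$. An isomorphism $\theta:G/\Phi(G)\to H/\Phi(H)$ gives a bijection $K\mapsto K^\theta$ from the subgroups of $G$ containing $\Phi(G)$ to the subgroups of $H$ containing $\Phi(H)$.

\begin{theorem}\label{Theorem:main}
Let $G$, $H$ be finite $p$-groups such that $kG\cong kH$ as $k$-algebras. Then there exists an isomorphism $\theta:G/\Phi(G)\to H/\Phi(H)$ with the following properties.
\begin{itemize}
\item[{\rm (1)}] $h_n(G,v)=h_n(H,\theta(v))$ for all $n\geq0$ and all $v\in G/\Phi(G)$.
\item[{\rm (2)}] $\kappa(M)=\kappa(M^\theta)$ for every maximal subgroup $M$ of $G$. In particular, $M$ is abelian if and only if $M^\theta$ is abelian.
\end{itemize}
\end{theorem}

Under a condition on $G$ alone, the group algebras of corresponding subgroups agree as well.

\begin{theorem}\label{Theorem:subalgebra}
Suppose in addition that $k$ is algebraically closed. Then $\theta$ may be chosen so that the following also holds. Let $\Phi(G)\subset K\subset G$ be a subgroup such that, for each $g\in G\setminus K$, there are pairwise commuting elements $y_1,y_2,y_3\in Z_2(G)$ for which the commutators $[y_i,g]$ generate an elementary abelian group of order $p^3$. Then there is an algebra isomorphism $kG\to kH$ which maps $kL$ onto $kL^\theta$ for every subgroup $L$ with $K\subset L\subset G$.
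\end{theorem}

\begin{remark}
These theorems fall short of the modular isomorphism problem for odd primes, which we do not solve. They give conditions which any counterexample, at any prime, has to satisfy.
\end{remark}

\begin{remark}
In Theorem~\ref{Theorem:main} (1), we cannot replace $\Phi(G)$ by $G'$, even for $n=0$. An isomorphism $G_1/G_1'\to G_{-1}/G_{-1}'$ preserving the number of classes in each coset would preserve the class numbers of maximal subgroups, by Lemma~\ref{Lemma:class} below. It would therefore map $M_1/G_1'$ onto $M_{-1}/G_{-1}'$. These groups have exponents $2^{n-1}$ and $2^n$, with $n$ as in Theorem~\ref{Theorem:gmr}.
\end{remark}

\begin{remark}
Here is an example for Theorem~\ref{Theorem:subalgebra}. Let $n\geq3$ be prime to $p$, let $m\geq6$, and let $\Gamma_i$ be the kernel of $SL_n(\mathbb{Z}/p^m)\to SL_n(\mathbb{Z}/p^i)$. Take $G=\Gamma_2$ and $K=\Phi(G)=\Gamma_3$. The subgroup $\Gamma_{m-3}$ is abelian and lies in $Z_2(G)$. If $g=1+p^2X$ is not in $K$, then $X$ is not scalar modulo $p$, and $[\Gamma_{m-3},g]\cong[\mathfrak{sl}_n(\mathbb{F}_p),X]$ has rank at least $2n-2$. So the hypothesis holds.
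\end{remark}

The obvious way to prove Theorem~\ref{Theorem:main} would be to find an algebra isomorphism $kG\to kH$ which respects the gradings by the Frattini quotients. In general there is none. For the groups of Theorem~\ref{Theorem:gmr}, it would map $kM_1$ onto $kM_{-1}$, contrary to the theorem of Deskins. Instead, we regard the two gradings as tori in the restricted Lie algebra of derivations of one algebra. These tori turn out to have maximal dimension. By the theory of Premet \cite{premet} and Farnsteiner \cite{farnsteiner}, they belong to one connected family, although they need not be conjugate, and weight multiplicities are constant along this family. Theorem~\ref{Theorem:subalgebra} covers a case in which the relevant part of the family is a single orbit. Maximal tori in the first Hochschild cohomology of a finite-dimensional algebra were studied by Briggs and Rubio y Degrassi \cite{briggs} in connection with fundamental groups. We know of no earlier use of the variety of tori in the modular isomorphism problem.

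Section~\ref{sec2} describes the torus attached to $G$ and its weights. In Section~\ref{sec3}, we prove Theorem~\ref{Theorem:main}, and we deduce Theorem~\ref{Theorem:subalgebra} from Lemma~\ref{Lemma:integrable}. That lemma is proved in Section~\ref{sec4}.

\section{The torus $\torus_G$}\label{sec2}

Extending the field changes neither the hypothesis nor the conclusion of Theorem~\ref{Theorem:main}. So, from now on, $k$ is algebraically closed. Let $R=kG$, let $J$ be its radical, and let
\[
d=\dim_k J/J^2=\dim_{\mathbb{F}_p}G/\Phi(G).
\]
We write $\Der$ for the space of $k$-linear derivations of $R$. It is a finite-dimensional restricted Lie algebra, with $p$-map $D\mapsto D^p$.

An element $D$ of $\Der$ is toral if $D^p=D$. A torus is a subspace which has a basis of commuting toral elements. For a torus $\torus$, let $X(\torus)$ be the group of linear forms on $\torus$ which take values in $\mathbb{F}_p$ on toral elements. A toral element acts diagonalizably, with eigenvalues in $\mathbb{F}_p$, on any restricted module. Hence every restricted $\torus$-module $E$ is the direct sum of its weight spaces
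\[
E_\lambda=\{e\in E\;|\;De=\lambda(D)e \text{ for all } D\in\torus\},\qquad \lambda\in X(\torus).
\]

For a homomorphism $\chi$ from $G$ to the additive group of $k$, we define $D_\chi\in\Der$ by
\[
D_\chi(g)=\chi(g)g\qquad (g\in G).
\]
These derivations form a torus $\torus_G$ of dimension $d$. We identify $G/\Phi(G)$ with $X(\torus_G)$ by setting $v(D_\chi)=\chi(v)$.

\begin{lemma}\label{Lemma:maximal}
Every torus in $\Der$ has dimension at most $d$.
\end{lemma}

\begin{proof}
Let $\torus$ be a torus. The weight vectors of $\torus$ span $R$. So we can choose weight vectors $a_1,\dots,a_d$ whose images form a basis of
\[
R/(k\cdot1+J^2)\cong J/J^2.
\]
Since $J$ is nilpotent, they generate $R$ as an algebra with unit. Let $\lambda_i$ be the weight of $a_i$. If $D\in\torus$ and $\lambda_i(D)=0$ for all $i$, then $D$ vanishes on a generating set, so $D=0$. Thus $(\lambda_1,\dots,\lambda_d)$ embeds $\torus$ in $k^d$.
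\end{proof}

The Lie algebra $\Der$ acts on $R^{\otimes(n+1)}$ by
\[
D(a_0\otimes\dots\otimes a_n)=\sum_{i=0}^n a_0\otimes\dots\otimes D(a_i)\otimes\dots\otimes a_n.
\]
This is a tensor product of restricted modules, so it is restricted. By the Leibniz rule, the action commutes with the Hochschild boundary. Therefore the Hochschild homology $HH_n(R)$ is a finite-dimensional restricted $\Der$-module, and this structure depends only on the algebra $R$.

\begin{lemma}\label{Lemma:weights}
For $v\in G/\Phi(G)$, the $\torus_G$-weight space $HH_n(R)_v$ has dimension $h_n(G,v)$.
\end{lemma}

\begin{proof}
For each conjugacy class $g^G$, the tensors $g_0\otimes\dots\otimes g_n$ with $g_0\cdots g_n\in g^G$ span a subcomplex of the Hochschild complex. The whole complex is the direct sum of these subcomplexes, and the homology of the summand belonging to $g^G$ is $H_*(C_G(g),k)$; see \cite{burghelea}. The derivation $D_\chi$ acts on this summand as the scalar $\chi(g_0\cdots g_n)=\chi(g)$. So the summand has weight $g\Phi(G)$.
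\end{proof}

The following standard count links the numbers $h_0(G,v)$ with maximal subgroups.

\begin{lemma}\label{Lemma:class}
For a maximal subgroup $M$ of $G$, we have
\[
\kappa(M)=(p+1)\sum_{v\in M/\Phi(G)}h_0(G,v)\;-\;\kappa(G).
\]
\end{lemma}

\begin{proof}
Write $M=\ker\chi$ with $\chi:G\to\mathbb{F}_p$. For $(i,j)\in\mathbb{F}_p^2$, let $N(i,j)$ be the number of commuting pairs $(x,y)$ in $G$ with $\chi(x)=i$ and $\chi(y)=j$. The maps $(x,y)\mapsto(xy,y)$ and $(x,y)\mapsto(x,xy)$ permute the commuting pairs. So $N$ is invariant under $SL_2(\mathbb{F}_p)$, and it takes a single value $N_1$ on the non-zero vectors.

Let $a$ be the sum in the statement, that is, the number of classes of $G$ contained in $M$. For a fixed class of $G$, there are exactly $|G|$ commuting pairs whose first entry lies in that class. Hence
\begin{align*}
|G|\,a&=N(0,0)+(p-1)N_1,\\
|G|\,\kappa(G)&=N(0,0)+(p^2-1)N_1.
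\end{align*}
Eliminating $N_1$ and using $N(0,0)=|M|\,\kappa(M)$, we obtain
\[
|G|\bigl((p+1)a-\kappa(G)\bigr)=pN(0,0)=|G|\,\kappa(M).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{Theorem:main} and \ref{Theorem:subalgebra}}\label{sec3}

We use the following theorem of Farnsteiner \cite[(4.1)]{farnsteiner}, in the form given in \cite[Theorem 1.1 (1)]{bfs}. It holds in every positive characteristic.

\begin{theorem}[Farnsteiner]\label{Theorem:tori}
Let $\mathfrak{g}$ be a finite-dimensional restricted Lie algebra over $k$ and let $\torus\subset\mathfrak{g}$ be a torus of maximal dimension. In the variety of injective homomorphisms $\torus\to\mathfrak{g}$ of restricted Lie algebras, let $\mathcal{X}$ be the connected component of the inclusion. Then every torus of maximal dimension in $\mathfrak{g}$ is equal to $\varphi(\torus)$ for some $\varphi\in\mathcal{X}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Theorem:main}]
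We identify $kH$ with $R$ by the given isomorphism. By Lemma~\ref{Lemma:maximal}, both $\torus_G$ and $\torus_H$ are tori of maximal dimension in $\Der$. Apply Theorem~\ref{Theorem:tori} to $\torus_G\subset\Der$, and choose $\varphi\in\mathcal{X}$ with $\varphi(\torus_G)=\torus_H$. We define an isomorphism
\[
\theta:G/\Phi(G)=X(\torus_G)\longrightarrow X(\torus_H)=H/\Phi(H)
\]
by $\theta(v)=v\circ\varphi^{-1}$. Equivalently, $\varphi(D_\chi)=D_{\chi\circ\theta^{-1}}$.

Let $E$ be a finite-dimensional restricted $\Der$-module. For $\psi\in\mathcal{X}$ and $v\in X(\torus_G)$, let
\[
E_v(\psi)=\{e\in E\;|\;\psi(D)e=v(D)e\text{ for all }D\in\torus_G\}.
\]
This is the kernel of a matrix whose entries are regular functions of $\psi$. So $\dim E_v(\psi)$ is an upper semicontinuous function on $\mathcal{X}$. There are finitely many of these functions and their sum is the constant $\dim E$. Hence each of them is locally constant. Since $\mathcal{X}$ is connected, each of them is constant.

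At the inclusion, $E_v(\psi)$ is the $\torus_G$-weight space of weight $v$. At $\varphi$, it is the $\torus_H$-weight space of weight $\theta(v)$. Taking $E=HH_n(R)$ and applying Lemma~\ref{Lemma:weights} to $G$ and to $H$, we obtain (1).

By (1) with $n=0$, we have $\kappa(G)=\kappa(H)$, and Lemma~\ref{Lemma:class} gives $\kappa(M)=\kappa(M^\theta)$. Finally, $|M|=|M^\theta|$, and a finite group is abelian if and only if its class number is equal to its order. This proves (2).
\end{proof}

For Theorem~\ref{Theorem:subalgebra}, we need to decompose $\Der$. Let $G$ act on $R$ by conjugation. A linear map $D:R\to R$ is a derivation if and only if the function $c(x)=D(x)x^{-1}$ on $G$ satisfies
\begin{equation}\label{cocycle}
c(xy)=c(x)+x\,c(y)\,x^{-1}.
\end{equation}
Let $P_g\subset R$ be the span of the class $g^G$, and let $\Der_g$ be the space of derivations for which $c$ takes its values in $P_g$. Since $R$ is the direct sum of the $G$-submodules $P_g$, we have
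\[
\Der=\bigoplus_g\Der_g,
\]
where $g$ runs over representatives of the classes. For $D\in\Der_g$ and $x\in G$, we have $D(x)\in P_gx$. It follows that
\begin{equation}\label{root}
D_\chi D-DD_\chi=\chi(g)D.
\end{equation}

The algebra automorphisms of $R$ which act as the identity on $J/J^2$ form a closed subgroup of $GL(R)$. They act as the identity on every $J^i/J^{i+1}$, so this group is unipotent. Let $U$ be its identity component, with the reduced structure. Then $\Lie(U)$ is a subspace of $\Der$.

\begin{lemma}\label{Lemma:integrable}
Let $g\in G$. Suppose that there are pairwise commuting elements $y_1,y_2,y_3\in Z_2(G)$ such that the commutators $[y_i,g]$ generate an elementary abelian group of order $p^3$. Then $\Der_g\subset\Lie(U)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Theorem:subalgebra}]
We keep $\mathcal{X}$, $\varphi$ and $\theta$ from the proof of Theorem~\ref{Theorem:main}. Let $\mathfrak{s}\subset\torus_G$ be the torus consisting of the $D_\chi$ with $\chi(K)=0$, and let $D_1,\dots,D_r$ be a toral basis of $\mathfrak{s}$. Let $\Der'$ be the sum of the non-zero weight spaces of $\mathfrak{s}$ in $\Der$. By \eqref{root} and Lemma~\ref{Lemma:integrable},
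\[
\Der'=\bigoplus_{g\notin K}\Der_g\subset\Lie(U).
\]
Let $\mathcal{Y}\subset\Der^r$ be the affine variety of $r$-tuples of commuting toral elements. The group $U$ acts on $\mathcal{Y}$ by conjugation. Let $O$ be the orbit of the point $o=(D_1,\dots,D_r)$. We claim that $O$ is a connected component of $\mathcal{Y}$.

Let $(X_1,\dots,X_r)$ be a tangent vector to $\mathcal{Y}$ at $o$. Linearizing the equations of $\mathcal{Y}$, we obtain
\[
\ad(D_i)X_j=\ad(D_j)X_i,\qquad \ad(D_i)^{p-1}X_i=X_i.
\]
Here we have used the identity $\sum_{a+b=p-1}D^aXD^b=\ad(D)^{p-1}X$. Let $X_{i,\lambda}$ be the component of $X_i$ of weight $\lambda\in X(\mathfrak{s})$. The second equation gives $X_{i,0}=0$. For $\lambda\neq0$, choose $j$ with $\lambda(D_j)\neq0$ and put $Y_\lambda=\lambda(D_j)^{-1}X_{j,\lambda}$. The first equation gives $X_{i,\lambda}=\lambda(D_i)Y_\lambda$ for all $i$. Hence
\[
X_i=YD_i-D_iY,\qquad\text{where } Y=-\sum_{\lambda\neq0}Y_\lambda\in\Der'\subset\Lie(U).
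\]
Thus the differential of the orbit map $U\to\mathcal{Y}$ at the identity is surjective, and $T_oO=T_o\mathcal{Y}$.

The orbit $O$ is smooth and irreducible, so $\dim O=\dim T_o\mathcal{Y}$. Therefore $\mathcal{Y}$ is smooth of dimension $\dim O$ at $o$, and hence at every point of $O$. An orbit of a unipotent group in an affine variety is closed, by the Kostant--Rosenlicht theorem \cite[Proposition 4.10]{borel}. So $O$ is an irreducible component of $\mathcal{Y}$ which meets no other component. This proves the claim.

The morphism
\[
\mathcal{X}\longrightarrow\mathcal{Y},\qquad \psi\mapsto(\psi(D_1),\dots,\psi(D_r))
\]
has a connected image containing $o$. So its image lies in $O$. Hence there is $u\in U$ such that $uDu^{-1}=\varphi(D)$ for all $D\in\mathfrak{s}$. Let $K\subset L\subset G$. The subalgebra $kL$ is the common kernel of the derivations $D_\chi$ with $\chi(L)=0$, and these lie in $\mathfrak{s}$. Therefore $u(kL)$ is the common kernel of the derivations $\varphi(D_\chi)=D_{\chi\circ\theta^{-1}}$, which is $kL^\theta$.
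\end{proof}

\section{Proof of Lemma~\ref{Lemma:integrable}}\label{sec4}

We show that, up to an inner derivation, each element of $\Der_g$ takes its values in an ideal of square zero. We begin with the commutative algebra involved. Let
\[
\Lambda=k[t_1,t_2,t_3]/(t_1^p,t_2^p,t_3^p),\qquad s_i=\prod_{j\neq i}t_j^{p-1},
\]
and let $I$ be the ideal of $\Lambda$ generated by $s_1$, $s_2$, $s_3$.

\begin{lemma}\label{Lemma:koszul}
We have $I^2=0$. Moreover, the following hold for every free $\Lambda$-module $P$.
\begin{itemize}
\item[{\rm (1)}] If $c_1,c_2,c_3\in P$ satisfy $t_ic_j=t_jc_i$ for all $i$, $j$, then there is $b\in P$ such that $c_i-t_ib\in s_iP$ for all $i$.
\item[{\rm (2)}] If $c\in P$ satisfies $t_it_jc=0$ whenever $i\neq j$, then $c\in IP$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $i$ and $j$, choose $l$ different from both. Then $s_is_j$ is divisible by $t_l^{2p-2}$, which is zero because $2p-2\geq p$. So $I^2=0$.

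For the rest, we may assume that $P=\Lambda$. The complex
\[
k[t_i]/(t_i^p)\stackrel{t_i}{\longrightarrow}k[t_i]/(t_i^p),
\]
placed in degrees $0$ and $1$, has $H^0$ spanned by $t_i^{p-1}$ and $H^1$ spanned by the class of $1$. In the tensor product of these three complexes, the $1$-cocycles are the triples considered in (1), and the $1$-coboundaries are the triples $(t_1b,t_2b,t_3b)$. By the K\"unneth formula, $H^1$ is spanned by the classes of $(s_1,0,0)$, $(0,s_2,0)$ and $(0,0,s_3)$. This proves (1).

The common annihilator of $t_1t_2$, $t_1t_3$ and $t_2t_3$ is spanned by monomials. A non-zero monomial belongs to it if and only if, among any two of its exponents, one is equal to $p-1$. This means that at least two of its exponents are equal to $p-1$, so that the monomial lies in $I$. This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:integrable}]
Let $w_i=[y_i,g]$ and $W=\langle w_1,w_2,w_3\rangle$. The group $W$ is central in $G$. We identify $kW$ with $\Lambda$ by $t_i=w_i-1$. Every conjugate of $y_i$ is $y_i$ times a central element, so
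\[
y_ig'y_i^{-1}=w_ig'
\]
for every conjugate $g'$ of $g$. Hence multiplication by $W$ permutes the class $g^G$ freely, and $P=P_g$ is a free $\Lambda$-module. Conjugation by any element of $G$ is $\Lambda$-linear on $P$, and conjugation by $y_i$ is multiplication by $1+t_i$.

Let $D\in\Der_g$ and let $c:G\to P$ be the corresponding function. Applying \eqref{cocycle} to $y_iy_j=y_jy_i$, we obtain
\[
t_ic(y_j)=t_jc(y_i).
\]
Take $b\in P$ as in Lemma~\ref{Lemma:koszul} (1). The inner derivation $a\mapsto ab-ba$ lies in $\Der_g$, and its function $x\mapsto xbx^{-1}-b$ takes the value $t_ib$ at $y_i$. This inner derivation belongs to $\Lie(U)$. Indeed, let $b'\in J$ differ from $b$ by a scalar. Then the automorphisms
\[
a\mapsto(1+\tau b')^{-1}a(1+\tau b'),\qquad \tau\in k,
\]
form a curve in $U$ with the given tangent vector at $\tau=0$. Subtracting this derivation from $D$, we may assume that $c(y_i)\in s_iP$ for $i=1,2,3$.

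Let $z$ be a central element of $G$. Applying \eqref{cocycle} to $zy_j=y_jz$, we obtain $t_jc(z)=0$ for every $j$. Now let $x\in G$ be arbitrary, and write $y_ix=zxy_i$ with $z$ central. Then \eqref{cocycle} gives
\[
t_ic(x)=c(z)+x\,c(y_i)\,x^{-1}-c(y_i).
\]
The last two terms lie in $s_iP$. So, for $j\neq i$, all three terms on the right are annihilated by $t_j$. By Lemma~\ref{Lemma:koszul} (2), we have $c(x)\in IP$.

Thus $D(R)\subset IR$. Since $I$ is central in $R$, the space $IR$ is a two-sided ideal of square zero, and it is contained in $J^2$. For $\tau\in k$ and $a,a'\in R$, we therefore have
\[
(a+\tau D(a))(a'+\tau D(a'))=aa'+\tau D(aa').
\]
So $1+\tau D$ is an algebra endomorphism of $R$. It acts as the identity on $J/J^2$, and hence it is an automorphism. These automorphisms form a connected curve through the identity, so the curve lies in $U$. Its tangent vector at $\tau=0$ is $D$, and therefore $D\in\Lie(U)$.
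\end{proof}

\begin{thebibliography}{99}

\bibitem{bfs}
J.-M. Bois, R. Farnsteiner and B. Shu,
\emph{Weyl groups for non-classical restricted Lie algebras and the Chevalley restriction theorem},
arXiv:1003.4358.

\bibitem{borel}
A. Borel,
\emph{Linear algebraic groups},
second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{briggs}
B. Briggs and L. Rubio y Degrassi,
\emph{Maximal tori in $HH^1$ and the fundamental group},
arXiv:2109.03704.

\bibitem{burghelea}
D. Burghelea,
\emph{The cyclic homology of the group rings},
Comment. Math. Helv. \textbf{60} (1985), 354--365.

\bibitem{deskins}
W. E. Deskins,
\emph{Finite Abelian groups with isomorphic group algebras},
Duke Math. J. \textbf{23} (1956), 35--40.

\bibitem{farnsteiner}
R. Farnsteiner,
\emph{Varieties of tori and Cartan subalgebras of restricted Lie algebras},
Trans. Amer. Math. Soc. \textbf{356} (2004), 4181--4236.

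\bibitem{gmr}
D. Garc\'{\i}a-Lucas, L. Margolis and \'A. del R\'{\i}o,
\emph{Non-isomorphic $2$-groups with isomorphic modular group algebras},
J. Reine Angew. Math. \textbf{783} (2022), 269--274.

\bibitem{grs}
D. Garc\'{\i}a-Lucas, \'A. del R\'{\i}o and M. Stanojkovski,
\emph{On group invariants determined by modular group algebras: even versus odd characteristic},
arXiv:2209.06143.

\bibitem{margolis}
L. Margolis,
\emph{The modular isomorphism problem: a survey},
arXiv:2202.11412.

\bibitem{margolisMoede}
L. Margolis and T. Moede,
\emph{The modular isomorphism problem for small groups -- revisiting Eick's algorithm},
arXiv:2010.07030.

\bibitem{premet}
A. A. Premet,
\emph{Regular Cartan subalgebras and nilpotent elements in restricted Lie algebras},
Math. USSR-Sb. \textbf{66} (1990), 555--570.

\bibitem{tuzzolo}
D. Tuzzolo,
\emph{Short Jennings series and the modular isomorphism problem},
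arXiv:2610.40868.

\end{thebibliography}

\end{document}
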